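# Wolf's parametrization extends to the tube over the stable minimal surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Emam and Sagman showed that the Hitchin–Wolf parametrization, the Schwarzian holonomy map and Uhlenbeck's almost-Fuchsian holonomy map are restrictions of one local biholomorphism, defined on an unspecified neighbourhood of these loci. We prove that this map is a local biholomorphism on an explicit union of convex tubes, and that none of these tubes can be enlarged. The cross-section of each tube is the set of all strictly stable minimal surfaces in the given conformal class. We also prove that the map is injective on a tube of universal radius.

## 1. Introduction

Let $X$ be a closed Riemann surface of genus at least $2$, with hyperbolic metric $h=\lambda|dz|^2$ and Laplacian $\Delta=4\lambda^{-1}\partial_z\partial_{\bar z}$. Put $Q=H^0(X,K^2)$. We identify differentials with their local coefficients and write $|q|_h=|q|/\lambda$ and $\|q\|=\max|q|_h$. Points of the complex vector space $Q\times\overline Q$ are written $(q_1,\bar q_2)$.

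Let $\mathcal X$ be the affine $\mathrm{PSL}_2(\mathbb C)$-character variety of $\pi_1X$. There are three classical maps into $\mathcal X$.

- $\mathcal W(q)$ is the holonomy of the hyperbolic metric for which the identity map of $X$ is harmonic with Hopf differential $q$ [H, W].
- $\mathcal S(q)$ is the holonomy of the projective structure on $X$ with Schwarzian $q$.
- $\mathcal U(q)$ is the holonomy of the almost-Fuchsian conformal minimal immersion $\widetilde X\to\mathbb H^3$ with second fundamental form $\operatorname{Re}q$ [U]. It is defined on an open set $\mathsf{Uh}\subset Q$.

### Previous results

El Emam and Sagman [ES1, Theorem 1.1] construct a local biholomorphism $\Phi$ into the smooth locus of $\mathcal X$ such that
$$\Phi(q,\bar q)=\mathcal W(q),\qquad \Phi(q,0)=\mathcal S(-q/2),\qquad \Phi(q,-\bar q)=\mathcal U(q)\quad(q\in\mathsf{Uh}).$$
Its domain is a connected neighbourhood of these loci in $Q\times\overline Q$, invariant under the $\mathbb C^*$-action $\zeta\cdot(q_1,\bar q_2)=(\zeta^2q_1,\zeta^{-2}\bar q_2)$. It comes from the implicit function theorem, with no estimate of its size.

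Related constructions with varying complex structures appear in [ES2, ES3, EMRST]. They work on the locus where the linearized structure equation is invertible.

On the real side, Bronstein and Smith [BS] proved that $\mathsf{Uh}$ is convex and contains $\{\|q\|<1/2\}$. The branch of stable minimal immersions, and the fold at which it ends, are studied in [U, HL, HLT].

### New results

Let $\mathsf{St}\subset Q$ be the set of $q$ such that $\operatorname{Re}q$ is the second fundamental form of a *strictly stable* equivariant conformal minimal immersion $\widetilde X\to\mathbb H^3$. This means that the Jacobi operator on $X$ has positive lowest eigenvalue. The immersion is unique up to isometry, and we again write $\mathcal U(q)$ for its holonomy.

We show in §3 that $\mathsf{St}$ contains the closure of $\mathsf{Uh}$, and that it is the open unit ball of a complex norm $N$ with
$$\tfrac12\|q\|\le N(q)\le2\|q\|.\tag{1}$$
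For $\operatorname{Re}\tau>0$, define
$$T_\tau=\{(q_1,\bar q_2):N(q_1-\tau^2q_2)<2\operatorname{Re}\tau\},\qquad \Omega=\bigcup_{\operatorname{Re}\tau>0}T_\tau .$$
For example, $T_1=\{(p+n,\bar p-\bar n):p\in Q,\ n\in\mathsf{St}\}$ is a tube around Wolf's diagonal.

**Theorem A (explicit domain).** *The set $\Omega$ is open, star-shaped and $\mathbb C^*$-invariant. There is a unique holomorphic map $\Phi:\Omega\to\mathcal X$ with $\Phi(q,\bar q)=\mathcal W(q)$. Its values are Zariski dense representations, and it is a local biholomorphism at every point. Moreover:*

1. *$\Omega$ contains $\{\|q_1-q_2\|<1\}$ and $\{\|q_1\|\,\|q_2\|<1/4\}$.*
2. *$\Phi(q,0)=\mathcal S(-q/2)$ and $\Phi(0,\bar q)=\overline{\mathcal S(-q/2)}$ for all $q\in Q$.*
3. *$\Phi(q,-\bar q)=\mathcal U(q)$ for all $q\in\mathsf{St}$.*

**Theorem B (optimality).**

1. *Let $q\ne0$. Then $(\alpha q,\beta\bar q)\in\Omega$ if and only if $\alpha\beta\notin(-\infty,-N(q)^{-2}]$. If $\alpha\beta=-N(q)^{-2}$, the path $s\mapsto\Phi(s\alpha q,s\beta\bar q)$, $0\le s<1$, has no holomorphic continuation through $s=1$.*
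2. *Every $T_\tau$ is a maximal tube. Precisely, let $B\subset Q$ be a connected open set containing $0$. If the germ of $\Phi$ at $0$ extends holomorphically to $\{q_1-\tau^2q_2\in 2(\operatorname{Re}\tau)B\}$, then $B\subset\mathsf{St}$.*

Thus $\Omega$ meets each plane $\mathbb Cq\times\mathbb C\bar q$ in the largest star-shaped domain to which $\Phi$ continues. In particular, Wolf's ray $t\mapsto\mathcal W(tq)$ continues to $\mathbb C\setminus\{iy:y\in\mathbb R,\ |y|\ge1/N(q)\}$. Its radius of convergence at $0$ is exactly $1/N(q)$, the parameter at which Uhlenbeck's minimal surfaces cease to be strictly stable.

**Theorem C (global properties).**

1. *For each $r>0$, $\Phi$ is an open embedding on the tube $\{\|q_1-r^2q_2\|<\frac{2\sqrt2}{3}r\}$.*
2. *If $\|q_1\|+\|q_2\|<1$, then $\Phi(q_1,\bar q_2)$ is quasi-Fuchsian, with conformal boundary given by formula (13).*

All numerical constants are independent of $X$ and of its genus.

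The map $\Phi$ is not injective on all of $\Omega$. Indeed, grafting gives $q\neq 0$ with $\mathcal S(-q/2)$ Fuchsian [T], and then $\Phi(q,0)=\Phi(0,\bar q)$. We do not know whether $\Phi$ is injective on all of $T_1$. We claim maximality of $\Omega$ only in the two senses of Theorem B.

There are two main ingredients. In a suitable variable, the complex Bochner equation has an invariant half-plane, which gives existence and nondegeneracy far from the real locus (§2). The resulting lower bound is the one needed in a Bochner–Kodaira argument that controls the holonomy (§5). The proofs do not use the results of [ES1].

## 2. The complex Bochner equation

For a complex function $\phi\in C^{0,1/2}(X)$, consider
$$\tfrac12\Delta v=e^v-\phi e^{-v}-1,\qquad v\in C^{2,1/2}(X,\mathbb C).\tag{2}$$
For $\phi=q_1\bar q_2/\lambda^2$ this is the equation of [ES1]. We write it as $P(v)=\phi$, where
$$P(v)=e^{2v}-e^v-\tfrac12e^v\Delta v .$$
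The map $P$ is holomorphic, and $dP_v=e^vL_v$ with
$$L_v=-\tfrac12\Delta+e^v+P(v)e^{-v}.$$
The operator $L_v$ is Fredholm of index zero.

A *barrier* for $\phi$ is a pair $(\tau,v_0)$, with $\operatorname{Re}\tau>0$ and $v_0\in C^{2,1/2}(X,\mathbb R)$, such that
$$\operatorname{Re}\big(\bar\tau(\phi-P(v_0))\big)>0\quad\text{on }X.$$
Let $\mathcal D$ be the open set of all $\phi$ that have a barrier.

**Theorem 2.1.** *There is a holomorphic map $\phi\mapsto v[\phi]$ on $\mathcal D$ such that $v[0]=0$, $P(v[\phi])=\phi$, and $L_{v[\phi]}$ is invertible. For every barrier $(\tau,v_0)$ of $\phi$, the solution $v=v[\phi]$ satisfies*
$$\operatorname{Re}(\bar\tau e^{v})>(\operatorname{Re}\tau)\,e^{v_0},\qquad|\operatorname{Im}v-\arg\tau|<\pi/2.\tag{3}$$

The proof combines the method of invariant convex regions [We] with an estimate of Schwarz–Pick type.

*Proof.* Fix $(\tau,v_0)$, normalized so that $|\tau|=1$. Let $\mathcal D_{\tau,v_0}$ be the convex open set of functions having this barrier. Put
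$$\phi_0=P(v_0),\qquad W=\bar\tau(e^{v-v_0}-1),\qquad V=W+\bar\tau.$$
The functions $v$ satisfying (3) correspond bijectively to the functions $W$ with $\operatorname{Re}W>0$, through $v=v_0+\log\tau+\log V$ with principal logarithms.

Subtract the equations for $v$ and $v_0$ and multiply by $2V$. Then (2) becomes
$$\Delta W-\frac{\nabla W\cdot\nabla W}{V}=aW^2+bW-c,\tag{4}$$
where the dot product is complex bilinear and
$$a=2\tau e^{v_0},\qquad b=2(e^{v_0}+\phi_0e^{-v_0}),\qquad c=2\bar\tau(\phi-\phi_0)e^{-v_0}.$$
For $\phi\in\mathcal D_{\tau,v_0}$ we have $\operatorname{Re}a>0$ and $\operatorname{Re}c>0$, and $b$ is real. In Steps 1 and 2, $W$ is a solution with $u:=\operatorname{Re}W>0$.

**Step 1: an a priori bound.** Let $R=\max_X(1+|W|^2)/(2u)\ge1$, and suppose $R>1$. Then $|W-R|^2\le R^2-1$, with equality at some point. At that point $\nabla W$ is $i(W-R)$ times a real vector. So (4) gives
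$$0\ge\tfrac12\Delta|W-R|^2=|\nabla W|^2\operatorname{Re}\frac{R+\bar\tau}{V}+\operatorname{Re}\big((\overline W-R)(aW^2+bW-c)\big).$$
The first term is nonnegative, because $V/(R+\bar\tau)=1+(W-R)/(R+\bar\tau)$ and $|W-R|<|R+\bar\tau|$.

At the same point $(\overline W-R)W=R\overline W-1$. Hence the second term equals
$$R\big(|W|^2\operatorname{Re}a+\operatorname{Re}c\big)-\operatorname{Re}(aW+c\overline W)+\tfrac b2(|W|^2-1).$$
Dividing by $1+|W|^2$, we obtain
$$R\le\max_X\frac{|a|+|b|+|c|}{2\min(\operatorname{Re}a,\operatorname{Re}c)}.$$
So when $\phi$ ranges over a compact subset of $\mathcal D_{\tau,v_0}$, the values of $W$ stay in a compact subset of the right half-plane.

**Step 2: $L_v$ is invertible.** Suppose $L_vf=0$ with $f\not\equiv0$. Then $Z=Vf$ solves the linearization of (4). Work near a maximum point of $|Z|/u$, and put $\xi=\nabla Z/Z$ and $\eta=\nabla W/V$. The linearized equation and (4) give
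$$\Delta\log|Z|=\operatorname{Re}\big(2aW+b-(\xi-\eta)\cdot(\xi-\eta)\big),$$
$$\Delta\log u=\frac{\operatorname{Re}(aW^2+bW-c+V\eta\cdot\eta)}{u}-\frac{|\nabla u|^2}{u^2}.$$
At the maximum, $\operatorname{Re}\xi=\nabla u/u$, so
$$\operatorname{Re}\big((\xi-\eta)\cdot(\xi-\eta)\big)\le|\nabla u/u-\operatorname{Re}\eta|^2.$$
We also have $2uW-W^2=|W|^2$. Since $\nabla u=\operatorname{Re}(V\eta)$,
$$2\nabla u\cdot\operatorname{Re}\eta=\operatorname{Re}(V\eta\cdot\eta)+(\operatorname{Re}V)|\eta|^2.$$
Combining these, at the maximum point,
$$\Delta\log\frac{|Z|}{u}\ge\frac{|W|^2\operatorname{Re}a+\operatorname{Re}c}{u}+\frac{\operatorname{Re}V}{u}|\eta|^2-|\operatorname{Re}\eta|^2 .$$
The right side is positive because $\operatorname{Re}V>u$. This contradiction shows that $L_v$ is injective, hence invertible.

**Step 3: continuation.** Let $\mathcal V$ be the open set of $v$ that satisfy (3) and have $P(v)\in\mathcal D_{\tau,v_0}$. By Step 2, $P:\mathcal V\to\mathcal D_{\tau,v_0}$ is a local biholomorphism.

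It is also proper. Suppose $P(v_j)$ converges in $\mathcal D_{\tau,v_0}$. Step 1 and (2) bound $v_j$ and $\Delta v_j$ uniformly. By elliptic estimates, a subsequence converges in $C^{0,1/2}$, and then by (2) in $C^{2,1/2}$. The limit satisfies (3), by Step 1.

The set $\mathcal V$ contains the constants $\log M$ for all large real $M$. Hence $P$ is a covering of the convex set $\mathcal D_{\tau,v_0}$. It therefore has a unique holomorphic section sending $M^2-M$ to $\log M$ for all large $M$.

For two barriers, the intersection of the two domains is convex and contains all large constants. The two sections agree near such a constant by the inverse function theorem, so they agree on the whole intersection. They glue to the required map $v[\phi]$.

Finally, for the barrier $(1,-\log2)$, all constants $\log M$ with $M>1/2$ lie in $\mathcal V$. This gives $v[0]=0$. ∎

## 3. Stable minimal surfaces

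Call a real solution of (2) *strictly stable* if the lowest eigenvalue of $L_v$ is positive. For $\phi=-|q|_h^2$, equation (2) is the Gauss equation of a minimal immersion with fundamental forms $e^vh$ and $\operatorname{Re}q$. Its Jacobi operator is $2e^{-v}L_v$ [U]. So $q\in\mathsf{St}$ exactly when this equation has a strictly stable solution. Every real solution of the Gauss equation has $v\le0$, by the maximum principle.

**Lemma 3.1.** *For real $\phi$, equation (2) has a strictly stable solution if and only if $P(v_0)<\phi$ for some real $v_0$. This solution is unique and equals $v[\phi]$.*

*Proof.* Suppose $P(v_0)<\phi$. Join a large constant to $\phi$ by a segment in $\mathcal D_{1,v_0}$. By uniqueness of path lifting, the solutions along the segment equal their conjugates. The lowest eigenvalue is positive at the constant and never vanishes, so $v[\phi]$ is strictly stable.

Conversely, let $v$ be strictly stable, with first eigenfunction $f>0$. Then $P(v-\varepsilon f)<\phi$ for small $\varepsilon>0$.

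If $v'$ is another real solution, apply (4) with $\tau=1$, $v_0=v$ and $W=e^{v'-v}-1$. It gives $L_vW\le0$. Pairing with $\max(W,0)$ yields $v'\le v$. Uniqueness follows by symmetry. ∎

**Lemma 3.2.** *The set $\mathsf{St}$ is the open unit ball of a norm $N$ satisfying (1), and $\overline{\mathsf{Uh}}\subset\mathsf{St}$.*

*Proof.* By Lemma 3.1, $q\in\mathsf{St}$ if and only if some function $U>0$ satisfies
$$U^2-U-\tfrac12\Delta U+\frac{|\nabla U|^2}{2U}+|q|_h^2<0 .$$
The left side is jointly convex in $(U,q)$. So $\mathsf{St}$ is convex, open, and invariant under unit complex scalars. Taking $U=1/2$ shows that it contains $\{\|q\|<1/2\}$.

Let $q\in\mathsf{St}$, and lift to the unit disc with any chosen point at the origin. The first eigenfunction lifts to a positive supersolution of $L_v$, so $L_v$ is nonnegative on compactly supported functions. Since $v\le0$,
$$\int|q|_h^2f^2\,dA_h\le\int\big(\tfrac12|\nabla f|^2+f^2\big)\,dA_h.$$
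By truncation we may take $f=(1-|z|^2)^2$. The right side is then $2\pi$. By the sub-mean value inequality, the left side is at least $\frac{4\pi}{7}|q|_h^2(0)$. Thus $\|q\|^2\le7/2$, and (1) follows.

An almost-Fuchsian solution satisfies $|q|_h<e^v$, so $1/2\le e^v\le1$ by the maximum principle. By elliptic compactness, each $q\in\overline{\mathsf{Uh}}$ has a real solution with $|q|_h\le e^v$. The potential of $L_v$ is then nonnegative, and it is positive at the zeros of $q$. So $v$ is strictly stable. ∎

The next lemma is known [U, HL]. We include a short proof by the method of [CR].

**Lemma 3.3.** *Let $N(q)=1$. There are $s_j\nearrow1$ such that $v[-s_j^2|q|_h^2]$ converges in $C^{2,1/2}$ to a real solution $v_*$ of $P(v_*)=-|q|_h^2$. The lowest eigenvalue of $L_{v_*}$ is $0$.*

*Proof.* For $0\le s<1$, put $\psi=s^2|q|_h^2$ and $v=v[-\psi]$. Testing stability with $e^{-2v}$ gives
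$$\int\psi e^{-5v}\le\int\big(2|\nabla v|^2e^{-4v}+e^{-3v}\big).$$
Multiplying (2) by $e^{-4v}$ gives
$$2\int|\nabla v|^2e^{-4v}=\int\big(e^{-3v}+\psi e^{-5v}-e^{-4v}\big).$$
Hence $\int e^{-4v}\le2\int e^{-3v}$, and Hölder's inequality bounds $e^{-v}$ in $L^4$. As $v\le0$, both $v$ and $\Delta v$ are bounded in $L^4$. Elliptic estimates give the convergent sequence.

The lowest eigenvalue of the limit is nonnegative. It is not positive, because $q\notin\mathsf{St}$. ∎

## 4. Construction of $\Phi$

We use two elementary inequalities. For $\alpha,\beta\in\mathbb C$ and $\operatorname{Re}w,\operatorname{Re}w'>0$, with principal square roots,
$$\operatorname{Re}\frac{\alpha\bar\beta}{w}\ge-\frac{|\alpha-\beta|^2}{4\operatorname{Re}w},\qquad \operatorname{Re}\big(\sqrt w\sqrt{w'}\big)\ge\sqrt{\operatorname{Re}w\,\operatorname{Re}w'}.\tag{5}$$
The first follows from $|\alpha-\beta|^2+4\operatorname{Re}w\operatorname{Re}(\alpha\bar\beta/w)=|\alpha+(w/\bar w)\beta|^2$. The second follows from $\cos^2\frac{\theta+\theta'}2-\cos\theta\cos\theta'=\sin^2\frac{\theta-\theta'}2$.

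**The domain.** Each $T_\tau$ is convex and open and contains $0$, and $\zeta\cdot T_\tau=T_{|\zeta|^2\tau}$. So $\Omega$ is open, star-shaped and $\mathbb C^*$-invariant.

The tube $T_1$ contains $(q,-\bar q)$ for $q\in\mathsf{St}$. By (1) it also contains $\{\|q_1-q_2\|<1\}$. If $N(q_1)N(q_2)<1$, then $N(q_1)+\tau^2N(q_2)<2\tau$ for some $\tau>0$. With (1), this proves Theorem A(1).

**The solution.** By a *solution* we now mean a triple $(q_1,\bar q_2,v)$ with $P(v)=\phi:=q_1\bar q_2/\lambda^2$. The function $v$ is then smooth. Given $\tau$, put
$$n=\frac{q_1-\tau^2q_2}{2\operatorname{Re}\tau}.$$
Call the solution *$\tau$-tame* if there is a real $v_0\in C^{2,1/2}$ with
$$P(v_0)\le-|n|_h^2,\qquad\operatorname{Re}(\bar\tau e^v)\ge(\operatorname{Re}\tau)e^{v_0}.\tag{6}$$

On $T_\tau$ we have $n\in\mathsf{St}$, so there is a real $v_0$ with $P(v_0)<-|n|_h^2$. Inequality (5), with $\alpha=q_1$, $\beta=\tau^2q_2$ and $w=\bar\tau$, gives
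$$\operatorname{Re}(\bar\tau\phi)\ge-(\operatorname{Re}\tau)|n|_h^2.$$
Hence $(\tau,v_0)$ is a barrier. By Theorem 2.1, $v=v[\phi]$ is defined and holomorphic on all of $\Omega$, and it gives a $\tau$-tame solution at each point of $T_\tau$.

**The connection.** For any solution put $g=e^v\lambda$. On $E=K^{1/2}\oplus K^{-1/2}$ define $D=d+A$ by
$$A=\frac12\begin{pmatrix}-\partial_z\log g&q_1\\1&\partial_z\log g\end{pmatrix}dz+\frac12\begin{pmatrix}0&g\\ \bar q_2/g&0\end{pmatrix}d\bar z.$$
This is a global $\mathrm{SL}_2(\mathbb C)$-connection. It is flat precisely when $\partial_z\partial_{\bar z}\log g=\frac12(g-q_1\bar q_2/g)$, which is (2).

Define $\Phi(q_1,\bar q_2)\in\mathcal X$ to be the class of its holonomy for $v=v[\phi]$. The connection depends holomorphically on $(q_1,\bar q_2)$, so $\Phi$ is holomorphic.

**The three restrictions.** If $q_1=q_2=q$, then $v$ is real by Lemma 3.1, and $D$ is Hitchin's connection [H, §11]. Its holonomy is that of the hyperbolic metric $g\,|dz+(\bar q/g)d\bar z|^2$, namely $\mathcal W(q)$. The diagonal is a real form of $Q\times\overline Q$ and $\Omega$ is connected, so this property determines $\Phi$.

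If $q_2=0$, then $g=\lambda$. In a uniformizing coordinate, flat sections $(\psi_1,\psi_2)$ correspond to holomorphic solutions of $\psi_2''=\frac14q_1\psi_2$. So the holonomy is $\mathcal S(-q_1/2)$. If $q_1=0$, then $\chi=\lambda^{-1/2}\psi_1$ is antiholomorphic and solves $\chi_{\bar z\bar z}=\frac14\bar q_2\chi$. This proves A(2).

If $q_1=-q_2=q\in\mathsf{St}$, then $v$ is the strictly stable solution. Write $D=d+\widetilde A$ in the orthonormal frame of the metric $\operatorname{diag}(g^{-1/2},g^{1/2})$. The diagonal of $\widetilde A$ is imaginary, and
$$\widetilde A_{12}=\tfrac12(qg^{-1/2}dz+g^{1/2}d\bar z),\qquad \widetilde A_{21}=\tfrac12(g^{1/2}dz-\bar qg^{-1/2}d\bar z).$$
Let $F^{-1}dF=\widetilde A$ with $\det F=1$. In the Hermitian matrix model of $\mathbb H^3$, the map $FF^*$ has unit normal $F\operatorname{diag}(1,-1)F^*$. Differentiating these two maps gives the fundamental forms $g|dz|^2$ and $\operatorname{Re}q$. This proves A(3).

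**Remark.** The same construction extends $\Phi$ holomorphically to all pairs for which $-1/4$ lies outside the convex hull of $\phi(X)$. This includes all pairs with $\max|\phi|<1/4$. Indeed, a separating line gives $\tau$ with $\operatorname{Re}(\bar\tau(\phi+1/4))>0$. Evaluating at a zero of $\phi$ gives $\operatorname{Re}\tau>0$, so $(\tau,-\log2)$ is a barrier. We do not claim local injectivity outside $\Omega$.

## 5. Two vanishing arguments

We adapt the usual integration by parts for flat sections of harmonic bundles [Si] to complex $g$. In this section and in §7, integrands are coefficients of $\frac i2dz\wedge d\bar z$.

Let $s$ be a smooth section of a holomorphic line bundle with Hermitian norm $k|s|^2$. Integration by parts gives the Bochner–Kodaira inequality
$$\int k|s_{\bar z}|^2=\int k^{-1}|(ks)_z|^2+\int k(\log k)_{z\bar z}|s|^2\ \ge\ \int k(\log k)_{z\bar z}|s|^2.\tag{7}$$
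For a $\tau$-tame solution, put $g_0=e^{v_0}\lambda$. Then (6) reads
$$(\log g_0)_{z\bar z}\ge\tfrac12\Big(g_0+\frac{|n|^2}{g_0}\Big),\qquad\operatorname{Re}(\bar\tau g)\ge(\operatorname{Re}\tau)g_0.\tag{8}$$

**Proposition 5.1.** *A tame solution has Zariski dense holonomy.*

*Proof.* The identity component of a proper algebraic subgroup of $\mathrm{SL}_2(\mathbb C)$ fixes a line. Tameness passes to finite covers. So it suffices to exclude a $D$-invariant line subbundle $\mathcal L\subset E$.

Suppose $\mathcal L$ exists. By Hodge theory and $1+1/\tau\ne0$, every real cohomology class is represented by $\frac12\operatorname{Re}(\omega+\bar\omega/\bar\tau)$ for some holomorphic $1$-form $\omega$. So the flat connection of $\mathcal L^{-1}$ is a unitary flat connection plus $\frac12(\omega+\bar\omega/\bar\tau)$, for a suitable $\omega$.

The inclusion of $\mathcal L$ is a nonzero flat section $\psi=(\psi_1,\psi_2)$ of $E\otimes\mathcal L^{-1}$. Put $\sigma=\sqrt{\bar\tau g}$, $t=\sqrt{\bar\tau}$, and
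$$H=\begin{pmatrix}\sigma^{-1}&0\\0&\sigma\end{pmatrix},\qquad M_1=\begin{pmatrix}\omega&q_1\\1&\omega\end{pmatrix},\qquad M_2=\begin{pmatrix}\omega&\tau^2q_2\\1&\omega\end{pmatrix}.$$
In parallel unit frames for the unitary connection, flatness of $\psi$ says
$$(H\psi)_z=-\tfrac12HM_1\psi,\qquad H\psi_{\bar z}=-\tfrac1{2\bar\tau}M_2^*H\psi .$$
Since $M_2^*$ is antiholomorphic, $(H\psi_{\bar z})_z=\frac1{4\bar\tau}M_2^*HM_1\psi$. Multiply by $t\psi^*$ and integrate by parts:
$$\int\Big[\frac t\sigma|\psi_{1,\bar z}|^2+t\sigma|\psi_{2,\bar z}|^2+\frac{\sigma}{4t}|\psi_1+\omega\psi_2|^2+\frac{(\omega\psi_1+q_1\psi_2)\overline{(\omega\psi_1+\tau^2q_2\psi_2)}}{4t\sigma}\Big]=0.$$

Both $t$ and $\sigma$ have argument in $(-\pi/4,\pi/4)$, so the first and third terms have nonnegative real part. By (5) and (8), $\operatorname{Re}(t\sigma)\ge(\operatorname{Re}\tau)\sqrt{g_0}$. Applying (5) to the last term, we get
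$$\int\sqrt{g_0}\,|\psi_{2,\bar z}|^2\le\frac14\int\frac{|n|^2}{\sqrt{g_0}}|\psi_2|^2.$$
By (7) and (8), the left side is at least $\frac14\int(g_0^{3/2}+|n|^2g_0^{-1/2})|\psi_2|^2$. Hence $\psi_2=0$. The equation for $(H\psi)_z$ then gives $\psi_1=0$, a contradiction. ∎

Now consider two solutions, the second marked with primes. Fix one $\tau$ for both, and put
$$\gamma=\lambda e^{(v+v')/2},\qquad\kappa=e^{(v'-v)/2}.$$

**Lemma 5.2.** *Assume that $\bar\tau\gamma$, $\bar\tau\kappa$ and $\bar\tau/\kappa$ have positive real parts. Assume also that the holonomies are conjugate in $\mathrm{PSL}_2(\mathbb C)$ and that $(q_1,q_2,g)\ne(q_1',q_2',g')$. Then, on a cover of $X$ of degree at most two, there is a smooth section $a\not\equiv0$ of $K^{-1}$ with*
$$\int\operatorname{Re}(\bar\tau\gamma)|a_{\bar z}|^2\le\frac{(\operatorname{Re}\tau)^2}{4}\int\Big(\frac{|n|^2}{\operatorname{Re}(\bar\tau/\kappa)}+\frac{|n'|^2}{\operatorname{Re}(\bar\tau\kappa)}\Big)|a|^2.\tag{9}$$

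*Proof.* On such a cover the $\mathrm{SL}_2$-holonomies are conjugate. So there is an automorphism $G=\begin{pmatrix}x&b\\a&y\end{pmatrix}$ of $E$ with $\det G=1$ and $dG+A'G-GA=0$. Four components of this equation are
$$2(x/\kappa)_z=-\kappa^{-1}(q_1'a-b),\qquad 2(\kappa y)_z=\kappa(q_1a-b),$$
$$2\gamma a_{\bar z}=\bar q_2\,\kappa y-\bar q_2'\,x/\kappa,\qquad 2\gamma^{-1}b_{\bar z}=x/\kappa-\kappa y .$$
Differentiating the last two gives
$$4(\gamma a_{\bar z})_z=\kappa\bar q_2(q_1a-b)+\kappa^{-1}\bar q_2'(q_1'a-b),$$
$$4(\gamma^{-1}b_{\bar z})_z=-\kappa(q_1a-b)-\kappa^{-1}(q_1'a-b).$$
Multiply these by $\bar\tau\bar a$ and $\bar b/\bar\tau$ respectively, add, and integrate by parts:
$$\int\Big[\bar\tau\gamma|a_{\bar z}|^2+\frac{|b_{\bar z}|^2}{\bar\tau\gamma}+\frac{(q_1a-b)\overline{(\tau^2q_2a-b)}}{4\bar\tau/\kappa}+\frac{(q_1'a-b)\overline{(\tau^2q_2'a-b)}}{4\bar\tau\kappa}\Big]=0.\tag{10}$$
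Taking real parts and using (5) gives (9).

Suppose $a\equiv0$. The real part of (10) then forces $b\equiv0$. The lower-left entry of the $dz$-part of the equation for $G$ gives $x=y$. So $G=\pm I$ and $A=A'$, contrary to the hypothesis. ∎

**Proposition 5.3.** *Every tame solution has a neighbourhood in $Q\times\overline Q\times C^{2,1/2}$ in which distinct solutions have distinct holonomy classes in $\mathcal X$.*

*Proof.* Let $\tau$, $g_0$ and $n_*$ be the data of the tame solution. By Proposition 5.1, nearby solutions have irreducible holonomy. So equality in $\mathcal X$ implies conjugacy.

Fix $\varepsilon>0$, and take two solutions in a sufficiently small neighbourhood. Then $\kappa$ is uniformly close to $1$, and $\operatorname{Re}(\bar\tau\gamma)\ge(1-\varepsilon)(\operatorname{Re}\tau)g_0$. By (7) and (8), the left side of (9) is at least
$$\tfrac12(\operatorname{Re}\tau)(1-\varepsilon)\int(g_0^2+|n_*|^2)|a|^2 .$$
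The right side is at most
$$\tfrac12(\operatorname{Re}\tau)\int(\varepsilon g_0^2+|n_*|^2)|a|^2 .$$
Since $|n_*|/g_0$ is bounded, for small $\varepsilon$ inequality (9) forces $a\equiv0$. By Lemma 5.2, equal holonomy classes imply $(q_1,q_2,g)=(q_1',q_2',g')$. Then $v=v'$, because $v$ and $v'$ are close. ∎

**End of the proof of Theorem A.** By Proposition 5.1, the values of $\Phi$ are Zariski dense. At such points $\mathcal X$ is smooth of dimension $2\dim Q$ [G]. By Proposition 5.3, $\Phi$ is locally injective. A locally injective holomorphic map between complex manifolds of equal dimension is a local biholomorphism. The other assertions were proved in §4. ∎

## 6. Proof of Theorem B

**The plane sections.** We have $(\alpha q,\beta\bar q)\in T_\tau$ exactly when
$$|\alpha-\tau^2\bar\beta|\,N(q)<2\operatorname{Re}\tau .$$
If $\alpha\beta\notin(-\infty,0]$, this holds with $\tau^2=\alpha/\bar\beta$. If $|\alpha\beta|N(q)^2<1$, it holds for some $\tau>0$, as in §4.

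If $\alpha\beta<0$, then (5) gives $|\alpha-\tau^2\bar\beta|\ge2(\operatorname{Re}\tau)\sqrt{|\alpha\beta|}$ for every $\tau$. So no $\tau$ works when $\alpha\beta\le-N(q)^{-2}$.

**The singularity.** The idea of using a fold to obstruct a global holomorphic family of *solutions* appears in [ES3, Theorem C]. Proposition 5.3 lets us obstruct the continuation of the holonomy itself.

Normalize $N(q)=1$. Put $m=(\alpha q,-\alpha^{-1}\bar q)$ and $\psi=|q|_h^2$. Let $v_*$ and $s_j$ be as in Lemma 3.3, and let $f>0$ span the kernel of $L_{v_*}$. The solution $(m,v_*)$ is tame: take $\tau=|\alpha|$ and $v_0=v_*$, so that $n=\alpha q/|\alpha|$.

Consider the holomorphic map
$$(s,v)\longmapsto\Big(P(v)+s^2\psi,\ \int(v-v_*)f\,dA_h\Big).$$
Its derivative at $(1,v_*)$ is Fredholm of index zero. If $e^{v_*}L_{v_*}\dot v+2\dot s\psi=0$, pairing with $e^{-v_*}f$ gives $\dot s=0$, and then $\dot v\in\mathbb Cf$. So the derivative is injective, hence invertible.

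The solutions of $P(v)=-s^2\psi$ near $(1,v_*)$ therefore form a holomorphic curve $(s(\sigma),v(\sigma))$, parametrized by $\sigma=\int(v-v_*)f\,dA_h$. The same pairing shows that $s'(0)=0$. For large $j$, the curve contains $(s_j,v[-s_j^2\psi])$, at parameters $\sigma_j\ne0$ tending to $0$.

Suppose that $s\mapsto\Phi(sm)$ has a holomorphic continuation $F$ near $s=1$. The holonomy class of $(s(\sigma)m,v(\sigma))$ equals $F(s(\sigma))$ at these $\sigma_j$. By the identity theorem, the two agree for all small $\sigma$.

Since $s'(0)=0$, there are arbitrarily small $\sigma\ne\sigma'$ with $s(\sigma)=s(\sigma')$. They give distinct solutions with the same holonomy class, arbitrarily near $(m,v_*)$. This contradicts Proposition 5.3 and proves B(1).

**Maximality of the tubes.** Suppose $B\not\subset\mathsf{St}$, and let $B_0$ be the component of $B\cap\mathsf{St}$ containing $0$. The extension agrees with $\Phi$ on the tube over $B_0$, which is connected.

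The set $B_0$ has a boundary point $q\in B$, and necessarily $N(q)=1$. A small ball about $q$ in $B$ meets $\mathsf{St}$ in a convex set, which must lie in $B_0$. Hence $sq\in B_0$ for $s<1$ close to $1$.

The point $m=(\bar\tau q,-\bar\tau^{-1}\bar q)$ satisfies $q_1-\tau^2q_2=2(\operatorname{Re}\tau)q$. So the extension continues $s\mapsto\Phi(sm)$ through $s=1$, contradicting B(1). ∎

## 7. Proof of Theorem C

### Injectivity

Take $\tau=r$. On the given tube we have $|n|_h^2<2/9$, so by (1) the tube lies in $T_r$. Put $p=(q_1+r^2q_2)/(2r)$. Then $\phi=(p+n)\overline{(p-n)}/\lambda^2$, and (5) gives
$$-\frac{|n|_h^2}{\operatorname{Re}w}\le\operatorname{Re}\frac{\phi}{w}\le\frac{|p|_h^2}{\operatorname{Re}w}\qquad(\operatorname{Re}w>0).\tag{11}$$

We compare $U=e^{v[\phi]}$ with the positive function $Y=e^{v[|p|_h^2]}$. Put $J=Y-|p|_h^2/Y$, so that $\frac12\Delta\log Y=J-1$.

The minimum principle gives $Y\ge1$. We also have $J\ge0$. Indeed, $\Delta\log(|p|_h^2/Y^2)=-4J$ away from the zeros of $p$, so $|p|_h\le Y$ at a maximum of $|p|_h/Y$, and hence everywhere.

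We claim that
$$|\operatorname{Im}v|<\frac\pi2,\qquad\operatorname{Re}U\ge\frac23Y,\qquad\operatorname{Re}\frac1U\ge\frac{2}{3Y}.\tag{12}$$

First,
$$P\big(\log\tfrac23Y\big)=-\tfrac29Y^2+\tfrac23|p|_h^2<|p|_h^2-|n|_h^2=\operatorname{Re}\phi .$$
So $(1,\log\frac23Y)$ is a barrier, and (3) gives the first two inequalities of (12).

Next, $\theta=\operatorname{Im}v$ satisfies $\frac12\Delta\theta=\operatorname{Im}U-\operatorname{Im}(\phi/U)$. At a positive maximum of $\theta$, inequality (11) with $w=-iU$ gives $(\operatorname{Im}U)^2\le|n|_h^2$. At a negative minimum the same follows with $w=iU$. Since $\operatorname{Re}U\ge2/3$, we obtain $\tan^2\theta\le1/2$ everywhere. Equivalently, $\cos^2\theta\ge2/3$.

Finally, at a maximum of $|U|/Y$, equation (2) and inequality (11) give
$$\operatorname{Re}U-\frac{|p|_h^2}{\operatorname{Re}U}\le Y-\frac{|p|_h^2}{Y}.$$
So $\operatorname{Re}U\le Y$ at that point, and therefore $|U|\le\sqrt{3/2}\,Y$ everywhere. Now $\operatorname{Re}(1/U)=\cos\theta/|U|\ge2/(3Y)$, which proves (12).

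Suppose two distinct points of the tube have the same image. Their holonomies are irreducible, hence conjugate. By (5), (12) and $Y,Y'\ge1$,
$$\operatorname{Re}\gamma\ge\tfrac23\lambda\sqrt{YY'}\ge\tfrac13\lambda\big(\sqrt Y+\sqrt{Y'}\big),\qquad \operatorname{Re}\kappa^{-1}\ge\frac{2}{3\sqrt{Y'}},\qquad\operatorname{Re}\kappa\ge\frac2{3\sqrt Y}.$$
So Lemma 5.2 provides $a\not\equiv0$ satisfying (9).

The weight $k=\lambda\sqrt Y$ has $(\log k)_{z\bar z}=\frac\lambda4(1+J)\ge\frac\lambda4$, and likewise for $Y'$. Applying (7) to both weights and then using (9), we get
$$\frac1{12}\int\big(\sqrt Y+\sqrt{Y'}\big)\lambda^2|a|^2\le\int(\operatorname{Re}\gamma)|a_{\bar z}|^2\le\frac38\int\big(|n|^2\sqrt{Y'}+|n'|^2\sqrt Y\big)|a|^2 .$$
But $|n|^2,|n'|^2<\frac29\lambda^2$ and $\frac38\cdot\frac29=\frac1{12}$. This contradicts $a\not\equiv0$. So $\Phi$ is injective on the tube, and by Theorem A it is an open embedding there.

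### The quasi-Fuchsian region

Let $\|q_1\|+\|q_2\|<1$. This convex set lies in $T_1$. Choose a constant $u$ with
$$\max_j\|q_j\|<u<1-\min_j\|q_j\|.$$
Then $|\phi|<u(1-u)=-P(\log u)$, so $(1,\log u)$ is a barrier and $\operatorname{Re}U>u$.

Hence $\bar q_2/g$ and $q_1/g$ are Beltrami coefficients of norm less than $1$, on $X$ and $\overline X$ respectively. Both depend holomorphically on $(q_1,\bar q_2)$.

Let $\mathrm{QF}(\mu,\nu)$ be the quasi-Fuchsian representation given by Bers' simultaneous uniformization [B]. It is holomorphic in $(\mu,\nu)$. We claim that
$$\Phi(q_1,\bar q_2)=\mathrm{QF}\Big(\frac{\bar q_2}{g},\ \frac{q_1}{g}\Big).\tag{13}$$
On the diagonal, both sides are the Fuchsian representation uniformizing $|dz+(\bar q/g)d\bar z|^2$. Both sides are holomorphic on a connected domain, so they agree throughout. ∎

For $q_2=0$ we have $g=\lambda$, and (13) is the Ahlfors–Weill formula [AW] on its full ball of Schwarzians of norm less than $1/2$. For $q_2=-q_1$, the hypothesis gives the ball $\|q_1\|<1/2$ of [BS].
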